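\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{Einstein's equations on liquid fiber bundles\\ from a single variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract} --- H\'elein and Vey introduced a variational problem on a bare
10-dimensional manifold and stated that, in Euclidean signature, its complete solutions
are frame bundles of Einstein 4-manifolds. We give a short proof of this theorem, with
the one correction that it needs. The Lagrange multiplier is never differentiated. We
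vary the coframe in a direction built from its own Einstein and torsion tensors: the
multiplier term then stays identically zero, and the first variation is the integral of
a sum of squares. The correction is that the base is in general a Ricci-flat orbifold,
as a flat example shows. It is a manifold, and the original conclusion holds as written,
as soon as the leaves are mutually diffeomorphic. The same variation formula gives the
local Einstein--Cartan system in Lorentzian signature.

\section{Introduction}

A metric and a connection on a 4-dimensional space-time can be encoded in a coframe
$\eta=(\alpha,\omega)$ on the 10-dimensional manifold of orthonormal frames. H\'elein and
Vey \cite{HV} discovered that the bundle structure need not be postulated. They start
from an arbitrary 10-dimensional manifold $\cP$, carrying a coframe $\eta$ and an auxiliary
8-form $\varpi$, and they obtain both the fibers and the gravitational equations from one
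action.

The difficulty lies in the field $\varpi$. It acts as a Lagrange multiplier which creates
the fibers, but it then appears as a source in the equations for $\eta$. The proofs known
to us compute this source, rewrite it as a divergence along the fibers, and integrate it
over a compact fiber. Our purpose is to show that these three steps can be omitted.

\subsection{Overview of the paper}

The main theorem of \cite{HV} (Theorem 6.1 there) concerns Euclidean signature. It says
that a connected, complete solution is a principal bundle with fiber $Spin(4)$ or $SO(4)$
over an Einstein 4-manifold, and that $\omega$ is the Levi-Civita connection. Its proof
uses the full Euler--Lagrange system, a local trivialization, a long change of unknowns,
and the integration over the fibers devised in \cite{H15} for Yang--Mills fields.
H\'elein \cite{H25} extended this method to a large class of models, and in \cite{H26}
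shortened the derivation of the Euler--Lagrange equations of a Kaluza--Klein variant.

The closest work to ours is that of Pierard de Maujouy \cite{P22,P23}. The idea of testing
the action against \emph{equivariant} variations is his. He shows that the multiplier then
contributes an exact term to the Euler--Lagrange equations. Assuming that $\cP$ is an
ordinary frame bundle, he converts these into equations between 6-forms along the fibers
and integrates them.

We add two observations. First, since $Spin(4)$ is compact, an equivariant variation can
have compact support in $\cP$. It can thus be inserted in the action itself, where the
multiplier term is not merely exact but \emph{zero}. This is in the spirit of the easy half
of the principle of symmetric criticality \cite{Pa79}. Second, the Einstein and torsion
tensors of $\eta$ provide such a variation, globally and without any choice of gauge. The
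vacuum equations are therefore obtained on $\cP$, before anything is known about the space
of leaves. Their whole proof consists of Lemmas \ref{symmetry} and \ref{variation} and
Proposition \ref{vacuum}. It uses no Euler--Lagrange equation for $\eta$, no derivative of
$\varpi$, no trivialization, no integration over a fiber and no fibration hypothesis.

Dispensing with this last hypothesis matters, because the statement of \cite{HV} is not
quite true as printed. Pierard de Maujouy \cite{P22} pointed out that the space of leaves
may be singular, and he studies this question in \cite{P25}. In Paragraph \ref{example} we
check that this happens for an actual solution satisfying all the hypotheses of \cite{HV}.
Theorem \ref{main} keeps these hypotheses and produces a Ricci-flat orbifold. It gives the
printed conclusion, word for word, whenever the leaves are mutually diffeomorphic. As the
printed conclusion implies this condition, it is recovered in every case in which it is
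true. Lastly, Paragraph \ref{relativistic} deduces from the same two lemmas the local
results of \cite{HV} on the fibration and on the Einstein--Cartan system, in either signature.

No result of \cite{HV} or of its sequels is used. We rely only on two textbook theorems
about group actions, which are stated in the Annex.

\subsection{Summary of notations}

\begin{itemize}
\item $V=\mathbb{R}^4$ carries the Euclidean or the Minkowski metric $\mathsf{h}$, which
raises and lowers the indices $0\leq a,b,\dots\leq 3$. The symbol $\epsilon_{abcd}$ is
alternating, with $\epsilon_{0123}=1$.
\item $\fg=so(V,\mathsf{h})$ has a basis $(u_i)_{4\leq i\leq 9}$. An element $\xi\in\fg$
has components $\xi^{ab}=-\xi^{ba}$. The simply connected group $\fG$ with Lie algebra $\fg$
is $Spin(4)$ or $SL(2,\mathbb{C})$. It acts on the semidirect sum $\fp=V\oplus\fg$ by
$\Ad_g(v,\xi)=(gv,g\xi g^{-1})$. The index $0\leq I\leq 9$ refers to $\fp$.
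\item $\cP$ is a 10-dimensional manifold without boundary, and all fields are smooth.
The $\fp$-valued 1-form $\eta=(\alpha,\omega)$ has rank 10 everywhere. We set
\[
\alpha^{(4)}:=\alpha^0\wedge\dots\wedge\alpha^3,\qquad
\omega^{(6)}:=\omega^4\wedge\dots\wedge\omega^9,\qquad
\eta^{(10)}:=\alpha^{(4)}\wedge\omega^{(6)},
\]
and $\alpha^{(2)}_{ab}:=\frac12\epsilon_{abcd}\,\alpha^c\wedge\alpha^d$. We orient $\cP$ by
$\eta^{(10)}$ and call $\eta$ \emph{complete} if the Riemannian metric
$G:=\sum_I(\eta^I)^2$ is complete.
\item $F:=d\eta+\frac12[\eta\wedge\eta]=(\Theta,\Omega)$, where
$\Theta=d\alpha+\omega\wedge\alpha$ and $\Omega=d\omega+\omega\wedge\omega$.
\item For $\xi\in\fg$, the vector field $\rho_\xi$ is defined by $\eta(\rho_\xi)=(0,\xi)$,
and $\rho_i:=\rho_{u_i}$.
\item A form $\tau$ is \emph{horizontal} if $\rho_\xi\iN\tau=0$ for all $\xi$, that is, if it
is a combination of products of the $\alpha^a$ with function coefficients. Horizontal
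5-forms vanish. A $\fp$-valued form $\tau$ is \emph{equivariant} if
$L_{\rho_\xi}\tau+[\xi,\tau]=0$ for all $\xi$.
\end{itemize}

\section{The variational problem}

\subsection{The action and its constraint}

The fields of \cite{HV} are the coframe $\eta$ and a $\fp^*$-valued 8-form $\varpi$, subject to
\begin{equation}\label{constraint}
\alpha^c\wedge\alpha^d\wedge\varpi_a=0,\qquad
\alpha^c\wedge\alpha^d\wedge\varpi_i=2u_i^{cd}\,\eta^{(10)}.
\end{equation}
A \emph{solution} is a critical point of
\[
\mathcal{A}:=\int_\cP\varpi_I\wedge F^I
\]
for compactly supported variations which respect (\ref{constraint}). This is the meaning
of the Hamilton (HVDW) equations of \cite{HV}. Indeed the fields form a section $\varphi$ of
a bundle over $\cP$, the integrand is $\varphi^*\theta$ for a 10-form $\theta$, and the
equations read $\varphi^*(X\iN d\theta)=0$ for all $X$. By Cartan's formula, the left hand
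side is, up to an exact form, the variation of $\varphi^*\theta$ in the direction $X$.

\subsection{Isolating the multiplier}

Since $\alpha^c\wedge\alpha^d\wedge\alpha^{(2)}_{ab}
=(\delta^c_a\delta^d_b-\delta^c_b\delta^d_a)\alpha^{(4)}$, a particular solution of
(\ref{constraint}) is given by $\varpi^0_a:=0$ and
$\varpi^0_i:=u_i^{ab}\alpha^{(2)}_{ab}\wedge\omega^{(6)}$. As in \cite{P22,H25}, we take
$\eta$ and $\pi:=\varpi-\varpi^0$ as unknowns. The action becomes
\begin{equation}\label{action}
\mathcal{A}=\int_\cP\mathcal{L}(\eta)+\pi_I\wedge F^I,\qquad
\mathcal{L}(\eta):=\tfrac12\epsilon_{abcd}\,\alpha^a\wedge\alpha^b\wedge\Omega^{cd}\wedge\omega^{(6)},
\end{equation}
and the constraint becomes
\begin{equation}\label{kill}
\pi_I\wedge\Phi=0\quad\text{for every horizontal 2-form }\Phi .
\end{equation}

\section{Study of the solutions}

In this section $(\eta,\pi)$ is a solution, in either signature.

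\subsection{The spontaneous symmetry lemma}

The following lemma is known \cite{HV,P23}; for its geometric half see also \cite{AM}.

\begin{lemm}\label{symmetry}
The form $F$ is horizontal, $\eta$ is equivariant, and
$[\rho_\xi,\rho_\zeta]=\rho_{[\xi,\zeta]}$. If $\eta$ is complete, the fields $\rho_\xi$
generate a right action $R$ of $\fG$ on $\cP$, such that $R_g^*\eta=\Ad_{g^{-1}}\eta$. Its
orbits are the leaves of the Pfaffian system $\alpha=0$.
\end{lemm}
\emph{Proof} --- A product of eight components of $\eta$ which omits some $\omega^j$
contains at least three of the $\alpha^a$, so it satisfies (\ref{kill}). We may add it to
$\pi_I$, multiplied by any compactly supported function. Hence the coefficient of the
complementary 2-form in $F^I$ vanishes. This means that $F$ is horizontal. As
$\eta(\rho_\xi)$ is constant, it follows that
\[
0=\rho_\xi\iN F=L_{\rho_\xi}\eta+[\xi,\eta].
\]
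Evaluating on $\rho_\zeta$ gives $\eta([\rho_\xi,\rho_\zeta])=(0,[\xi,\zeta])$.

If $G$ is complete, each $\rho_\xi$ is complete, because it has constant length. The
Lie--Palais theorem then provides the action, and the equivariance of $\eta$ integrates to
$R_g^*\eta=\Ad_{g^{-1}}\eta$. The orbits are connected integral manifolds of $\ker\alpha$
which partition $\cP$, so they are the leaves.\hfill$\square$\\

We may thus write $\Theta^a=\frac12T^a{}_{cd}\,\alpha^c\wedge\alpha^d$ and
$\Omega^{ab}=\frac12R^{ab}{}_{cd}\,\alpha^c\wedge\alpha^d$, with coefficients skew in $c,d$.
We set $\Ric^c{}_a:=R^{cd}{}_{ad}$ and define the Einstein and Cartan tensors
\[
E^c{}_a:=\Ric^c{}_a-\tfrac12\delta^c_a\,\Ric^d{}_d,\qquad
C^c{}_{ab}:=T^c{}_{ab}+\delta^c_a\,T^d{}_{bd}-\delta^c_b\,T^d{}_{ad}.
\]
Their traces are $E^a{}_a=-\Ric^a{}_a$ and $C^b{}_{ab}=-2T^b{}_{ab}$. Hence $E=0$ implies
$\Ric=0$, and $C=0$ implies $T=0$.

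\subsection{Horizontal variations}

\begin{lemm}\label{variation}
Let $\tau=(\beta,\lambda)$ be a horizontal $\fp$-valued 1-form with compact support. Write
$\beta^a=\beta^a{}_c\,\alpha^c$, $\lambda^{ab}=\lambda^{ab}{}_c\,\alpha^c$ and
$D\tau:=d\tau+[\eta\wedge\tau]$. Then
\begin{equation}\label{first}
\int_\cP\left(-2E^c{}_a\,\beta^a{}_c+C^c{}_{ab}\,\lambda^{ab}{}_c\right)\eta^{(10)}
+\pi_I\wedge(D\tau)^I=0 .
\end{equation}
Moreover $\pi_I\wedge(D\tau)^I$ vanishes identically for any horizontal equivariant 1-form
$\tau$, whatever its support.
\end{lemm}
\emph{Proof} --- For small $t$, the form $\eta+t\tau$ is a coframe with the same horizontal
forms as $\eta$. So $(\eta+t\tau,\pi)$ satisfies (\ref{kill}), with $\pi$ \emph{unchanged}.
The variation of $F$ is $D\tau$, which accounts for the last term of (\ref{first}). If
$\tau$ is horizontal and equivariant, then
$\rho_\xi\iN D\tau=L_{\rho_\xi}\tau+[\xi,\tau]=0$. Thus $D\tau$ is horizontal, and the last
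assertion follows from (\ref{kill}).

It remains to vary $\mathcal{L}$, which is the classical computation for the tetrad action.
The variation of $\omega^{(6)}$ contributes nothing, since it brings a fifth horizontal
factor. With $d^\omega\lambda:=d\lambda+[\omega\wedge\lambda]$ we get
\[
\delta\mathcal{L}=\epsilon_{abcd}\left(\beta^a\wedge\alpha^b\wedge\Omega^{cd}
+\tfrac12\,\alpha^a\wedge\alpha^b\wedge(d^\omega\lambda)^{cd}\right)\wedge\omega^{(6)} .
\]
Set $\mu:=\frac12\epsilon_{abcd}\,\alpha^a\wedge\alpha^b\wedge\lambda^{cd}$. As $\epsilon$ is
$\fg$-invariant,
\begin{equation}\label{dmu}
\tfrac12\epsilon_{abcd}\,\alpha^a\wedge\alpha^b\wedge(d^\omega\lambda)^{cd}
=d\mu+\epsilon_{abcd}\,\lambda^{ab}\wedge\Theta^c\wedge\alpha^d .
\end{equation}
Next, a product of seven $\omega^i$ vanishes, so that
\begin{equation}\label{domega}
d\omega^{(6)}=\Omega^i\wedge\left(\rho_i\iN\omega^{(6)}\right).
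\end{equation}
Hence $\mu\wedge d\omega^{(6)}$ has five horizontal factors and is zero. Therefore
\[
\delta\mathcal{L}=\epsilon_{abcd}\left(\beta^a\wedge\alpha^b\wedge\Omega^{cd}
+\lambda^{ab}\wedge\Theta^c\wedge\alpha^d\right)\wedge\omega^{(6)}+d(\mu\wedge\omega^{(6)}).
\]
The exact term integrates to zero, and the contractions (\ref{contrE}) and (\ref{contrC})
of the Annex give (\ref{first}).\hfill$\square$

\section{Consequences}

\subsection{The vacuum equations}

\begin{prop}\label{vacuum}
If $\mathsf{h}$ is Euclidean, every complete solution satisfies $T=0$ and $\Ric=0$.
\end{prop}
\emph{Proof} --- Let $z\in\cP$. By averaging a bump function over the compact group $\fG$,
we obtain an invariant function $f\geq0$, with compact support, such that $f(z)>0$. Define
$\tau=(\beta,\lambda)$ by
\[
\beta^a:=-f\,E_c{}^a\,\alpha^c,\qquad \lambda^{ab}:=f\,C_c{}^{ab}\,\alpha^c .
\]
Since $\eta$ is equivariant, so is $F$, and $E$ and $C$ transform as tensors under $\fG$.
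Hence $\tau$ is equivariant. It is also horizontal and compactly supported, so that
Lemma \ref{variation} reads
\[
\int_\cP f\left(2|E|^2+|C|^2\right)\eta^{(10)}=0 .
\]
Thus $E$ and $C$ vanish at $z$.\hfill$\square$

\subsection{The Riemannian case}

It remains to read this result on the space of leaves. This is a routine use of the slice
theorem, for which we claim no novelty (compare \cite{P25}).

\begin{theo}\label{main}
Let $\mathsf{h}$ be Euclidean and let $(\alpha,\omega,\varpi)$ be a complete solution on a
connected manifold $\cP$. Let $\cX$ be the space of leaves of the system $\alpha=0$.
\begin{enumerate}
\item[(i)] $\cX$ is an oriented Riemannian orbifold of dimension 4. The manifold $\cP$ is
either its bundle of oriented orthonormal frames or a spin double cover of this bundle, and
$\alpha$ is the solder form.
\item[(ii)] $\omega$ is the Levi-Civita connection, and $\cX$ is Ricci-flat.
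\item[(iii)] Over a dense open subset $\cX_0\subset\cX$, which is a manifold, $\cP$ is an
ordinary principal bundle with group $SO(4)$ or $Spin(4)$. One has $\cX_0=\cX$ if and only
if the leaves are mutually diffeomorphic. In that case $\cP$ is a principal $SO(4)$- or
$Spin(4)$-bundle over an Einstein 4-manifold.
\end{enumerate}
\end{theo}
\emph{Proof} --- \textbf{Step 1} --- By Lemma \ref{symmetry}, $\cX=\cP/\fG$. This space is
Hausdorff because $\fG$ is compact. Let $z\in\cP$. Its stabilizer $\Gamma=\Gamma_z$ is finite,
since the $\rho_i$ are linearly independent. The form $\alpha$ identifies the normal space to
the orbit at $z$ with $V$. As $R_k^*\alpha=k^{-1}\alpha$, the group $\Gamma$ acts on this
space through the standard representation. The slice theorem gives a ball $B\subset V$ and
an embedding $\sigma:B\to\cP$ such that $(x,g)\mapsto\sigma(x)\cdot g$ identifies
\begin{equation}\label{tube}
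\Gamma\backslash(B\times\fG),\qquad\text{where }k(x,g)=(kx,kg),
\end{equation}
with an invariant neighborhood of $z$. Put $(e,A):=\sigma^*\eta$. The relations
$\eta(\rho_\xi)=(0,\xi)$ and $R_g^*\eta=\Ad_{g^{-1}}\eta$ show that, on $B\times\fG$,
\begin{equation}\label{normal}
\alpha=g^{-1}e,\qquad\omega=g^{-1}Ag+g^{-1}dg .
\end{equation}
Thus $e$ is a coframe on $B$, and $B\times\fG$ is the spin frame bundle of the metric
$\mathsf{h}_{ab}e^ae^b$, with solder form $\alpha$ and metric connection $\omega$. The torsion
and the curvature of this connection are $\Theta$ and $\Omega$. By Proposition \ref{vacuum},
it is the Levi-Civita connection and the metric is Ricci-flat.

\noindent\textbf{Step 2} --- The maps $B\to\Gamma\backslash B\subset\cX$ are orbifold charts,
and the changes of charts are obtained by sliding along the orbits. These changes, like the
elements of $\Gamma$, preserve the metric and the orientation, because
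$\mathsf{h}_{ab}\alpha^a\alpha^b$ and $\alpha^{(4)}$ are horizontal and invariant.

The kernel $\{\pm1\}$ of $Spin(4)\to SO(4)$ is central and acts trivially on $V$. By
(\ref{tube}), the closed set of points fixed by $-1$ is therefore also open. So it is either
$\cP$ or empty. Set $K:=\{\pm1\}$ in the first case and $K:=\{1\}$ in the second. In both
cases $\Gamma/K$ acts faithfully on $B$. Then (\ref{tube}) is the orbifold frame bundle of
$\Gamma\backslash B$ in the first case, and a spin double cover of it in the second. This
proves (i) and (ii).

\noindent\textbf{Step 3} --- The stabilizer of $\sigma(x)\cdot g$ is conjugate to the
stabilizer of $x$ in $\Gamma$. It equals $K$ when $x$ lies outside a finite union of proper
subspaces of $V$. So the orbits with stabilizer $K$ form a dense open set $\cX_0$. Over this
set, (\ref{tube}) reduces to a local trivialization $B\times(\fG/K)$. Lastly, the leaf
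through $z$ is $\Gamma_z\backslash\fG$, whose fundamental group is $\Gamma_z\supset K$. It is
therefore diffeomorphic to $\fG/K$ if and only if $\Gamma_z=K$. This proves
(iii).\hfill$\square$

\subsection{A solution which is not a fibration}\label{example}

\begin{prop}
There is a complete Euclidean solution, on a connected non-compact manifold, which has a
leaf with fundamental group $\mathbb{Z}/3\mathbb{Z}$ and whose other leaves are simply
connected.
\end{prop}
\emph{Proof} --- The group $V\rtimes\fG$ carries the Maurer--Cartan form
$\eta=(g^{-1}dx,g^{-1}dg)$. It satisfies $F=0$, and it is complete because $G$ is left
invariant. Identify $V$ with the quaternions and $\fG$ with $Sp(1)\times Sp(1)$. Let $\Gamma$
be generated by $(q,1)$, where $q\neq1$ is a unit quaternion with $q^3=1$; this element acts
on $V$ by $x\mapsto qx$. Then $\eta$ descends to a complete coframe on the manifold
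$\cP:=\Gamma\backslash(V\rtimes\fG)$. The leaf $x=0$ is $\Gamma\backslash\fG$, and every other
leaf is a copy of $\fG$.

Take $\pi=0$ and consider any compactly supported variation, with $\lambda:=\delta\omega$ not
necessarily horizontal. The term $\pi_I\wedge F^I$ is stationary, since both of its factors
vanish. As $\Theta=0$ and $\Omega=0$, the identities (\ref{dmu}) and (\ref{domega}) give
$\delta\mathcal{L}=d(\mu\wedge\omega^{(6)})$. So $(\eta,0)$ is a solution.\hfill$\square$\\

The exceptional leaf is neither $Spin(4)$ nor $SO(4)$, and $\cX$ is a cone over a lens space.
Hence Corollary 6.1 and Theorem 6.1 of \cite{HV} do require the correction made in Theorem
\ref{main}.

\subsection{The relativistic case}\label{relativistic}

If the leaves are not compact, the cut-off function $f$ cannot be taken invariant. Formula
(\ref{first}) then computes the sources found in \cite{HV}. This paragraph is not needed for
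Theorem \ref{main}.

\begin{prop}
Consider any solution, complete or not, in either signature. Near each point there are
coordinates $(x,g)\in\mathbb{R}^4\times\fG$ in which (\ref{normal}) holds, with $e$ and $A$
depending only on $x$. Set $\gamma:=g^{-1}dg$, and define $p$ and its coefficients by
\[
\langle\varpi,\Ad_{g^{-1}}\xi\rangle=p_a\xi^a+p_{ab}\xi^{ab}\quad(\xi\in\fp),\qquad
e^c\wedge\gamma^j\wedge p=p^{cj}\,\eta^{(10)},
\]
with $p_{ab}=-p_{ba}$. Then the Einstein and Cartan tensors of $(e,A)$, in the coframe $e$,
satisfy
\begin{equation}\label{EC}
E^c{}_a=\tfrac12\,\rho_j\cdot p_a{}^{cj},\qquad C^c{}_{ab}=-\rho_j\cdot p_{ab}{}^{cj}.
\end{equation}
\end{prop}
\emph{Proof} --- By Lemma \ref{symmetry} the $\rho_\xi$ generate a local action of $\fG$. For
any small 4-dimensional transversal $\sigma$ to the leaves, the map
$(x,g)\mapsto\sigma(x)\cdot g$, with $g$ close to 1, is a chart. Formula (\ref{normal})
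follows as before.

Fix $\xi\in\fp$ and an index $c$. The form $\tau_0:=(\Ad_{g^{-1}}\xi)\,e^c$ is horizontal and
equivariant. Apply Lemma \ref{variation} to $\tau=f\tau_0$, where $f$ is any function with
compact support in the chart. Define $\bar p$ from $\pi$ as $p$ was defined from $\varpi$. We
have $D\tau=df\wedge\tau_0+fD\tau_0$, and $df-(\rho_j\cdot f)\gamma^j$ is horizontal. Hence
(\ref{first}) reads, in the coframe $e$,
\[
\int_\cP\left[f\left(-2E^c{}_a\,\xi^a+C^c{}_{ab}\,\xi^{ab}\right)
-(\rho_j\cdot f)\,\langle\bar p^{\,cj},\xi\rangle\right]\eta^{(10)}=0 .
\]
The $\rho_j$ preserve $\eta^{(10)}$, because $\fg$ acts on $\fp$ by traceless maps. An
integration by parts thus gives (\ref{EC}) with $\bar p$ in place of $p$.

Finally $\langle p-\bar p,\xi\rangle=\xi^{ab}e^{(2)}_{ab}\wedge\omega^{(6)}$, and
$\gamma^j=\omega^j-(\Ad_{g^{-1}}A_d)^je^d$, where $A=A_de^d$. Therefore
$\langle p^{cj}-\bar p^{\,cj},\xi\rangle=-2\xi^{cd}(\Ad_{g^{-1}}A_d)^j$. This difference does
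not affect (\ref{EC}), since
\[
\rho_j\cdot(\Ad_{g^{-1}}A_d)^j=-[u_j,\Ad_{g^{-1}}A_d]^j
=\mathrm{tr}\,\mathrm{ad}(\Ad_{g^{-1}}A_d)=0 .
\]
\hfill$\square$\\

Since $T^c{}_{ab}=C^c{}_{ab}+\frac12\delta^c_a\,C^d{}_{bd}-\frac12\delta^c_b\,C^d{}_{ad}$, the
system (\ref{EC}) is the Einstein--Cartan system (1) of \cite{HV}.

\section{Annex}

\subsection{Two classical theorems on group actions}

\emph{The Lie--Palais theorem} (\cite{Pa57}; see also \cite[Chapter 20]{Lee}). Let $\fG$ be a
connected, simply connected Lie group. Let $\xi\mapsto\rho_\xi$ be a homomorphism from its Lie
algebra to the vector fields on a manifold. Then there is a local right action of $\fG$ with
$\rho_\xi(z)=\frac{d}{dt}\big|_{t=0}\,z\cdot\exp t\xi$. If every $\rho_\xi$ is complete, there
is a global one.\\

\noindent\emph{The slice theorem} \cite[Chapter 2]{DK}. Let a compact Lie group $\fG$ act
smoothly on the right on a manifold. Let $\Gamma$ be the stabilizer of a point $z$, and let
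$k\in\Gamma$ act on the normal space $N$ to the orbit at $z$ by $dR_{k^{-1}}$. Then an
invariant open neighborhood of $z$ is equivariantly diffeomorphic to
$\Gamma\backslash(B\times\fG)$, where $B\subset N$ is an invariant ball, $k(x,g)=(kx,kg)$, and
$z$ corresponds to $(0,1)$.

\subsection{Two contractions}

Let $\delta^{cfg}_{abd}$ be the generalized Kronecker symbol, so that
\[
\epsilon_{abde}\,\alpha^c\wedge\alpha^f\wedge\alpha^g\wedge\alpha^e
=\delta^{cfg}_{abd}\,\alpha^{(4)}
=\left(\delta^c_a\delta^{fg}_{bd}-\delta^c_b\delta^{fg}_{ad}
+\delta^c_d\delta^{fg}_{ab}\right)\alpha^{(4)},
\]
where $\delta^{fg}_{bd}=\delta^f_b\delta^g_d-\delta^f_d\delta^g_b$. Contracting with
$\frac12R^{bd}{}_{fg}$ and with $\frac12T^d{}_{fg}$ gives, respectively,
\begin{align}
\epsilon_{aebd}\,\alpha^c\wedge\alpha^e\wedge\Omega^{bd}
&=\left(\delta^c_a\,\Ric^d{}_d-2\,\Ric^c{}_a\right)\alpha^{(4)}=-2E^c{}_a\,\alpha^{(4)},
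\label{contrE}\\
\epsilon_{abde}\,\alpha^c\wedge\Theta^d\wedge\alpha^e
&=\left(\delta^c_a\,T^d{}_{bd}-\delta^c_b\,T^d{}_{ad}+T^c{}_{ab}\right)\alpha^{(4)}
=C^c{}_{ab}\,\alpha^{(4)}.\label{contrC}
\end{align}

\end{document}
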